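\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\V}{\mathfrak V}

\begin{document}

\title[The verbal subgroup of an arbitrary word]{On the Exponent and Structure of a Verbal Subgroup for an Arbitrary Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$. We prove that a group embeds in the verbal subgroup $w(G)$ of some group $G$ satisfying $w^n=1$, with $w$ a nontrivial word, if and only if it satisfies a nontrivial law. Finiteness and residual finiteness can be preserved. The construction disproves a conjecture of Detomi, Morigi and Shumyatsky on the exponent of a verbal subgroup. In the opposite direction, we prove a focal subgroup theorem for arbitrary words and show that the conjecture holds for every word of the form $[v,y]$.
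\end{abstract}

\maketitle

\section{Introduction}

By Zelmanov's solution of the restricted Burnside problem \cite{ze1,ze2}, residually finite groups of finite exponent are locally finite. Shumyatsky asked whether this extends to other words: if a residually finite group $G$ satisfies the law $w^n=1$, must the verbal subgroup $w(G)$ be locally finite? This is Problem 15.104 in \cite{kour}. He obtained an affirmative answer when $w$ is a multilinear commutator and $n$ is a prime power \cite{s99,s00}.

The corresponding questions for finite groups concern the exponent of $w(G)$. The main theorem of \cite{s12} says that the following statement holds whenever $w$ is a multilinear commutator.
\begin{quote}
$(*)$ If every nilpotent subgroup of a finite group $G$ generated by $w$-values has exponent dividing $e$, then $w(G)$ has exponent bounded by a function of $e$ and $w$.
\end{quote}
Detomi, Morigi and Shumyatsky \cite{dms} conjectured that $(*)$ holds for all words. They proved it for Engel words and for the words $[x^n,y_1,\dots,y_k]$. They also showed that it holds for every word once $w$-values are replaced by products of $k(e)$ values, for a suitable large $k(e)$. The stronger conjecture that the law $w^e=1$ alone bounds the exponent of $w(G)$ is recorded in \cite{ks}.

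The purpose of this paper is to determine what such hypotheses imply when the word is arbitrary. A variety is called proper if it is not the variety of all groups. Wreath products by the alternating group $A_m$ are taken with respect to its natural action on $m$ points.
\medskip

{Theorem A.} {\it Let $\V$ be a proper variety and $\sigma$ a nontrivial even permutation of a finite set. There exist a number $m$, with $\sigma\in A_m$, and a word $w$ in two variables such that, for every $K\in\V$, the $w$-values in $G=K\wr A_m$ are precisely the identity and the conjugates of $\sigma$. Moreover, $w(G)=G'$.}
\medskip

Thus the order of the values is prescribed in advance, while $w(G)$ contains the derived group of an arbitrary member of $\V$. This yields a complete description of the subgroups that can occur under a law $w^n=1$.

\begin{corollary}\label{embed}
Let $n\geq2$. A group $H$ embeds in $w(G)$, for some nontrivial word $w$ and some group $G$ satisfying $w^n=1$, if and only if $H$ satisfies a nontrivial law. The word $w$ can be chosen to depend only on $n$ and that law. If $H$ is finite, or residually finite, then $G$ can be chosen with the same property.
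\end{corollary}

So Problem 15.104 has a negative answer for each $n\geq2$, and no weakening of its conclusion can help. Any subgroup-closed property that one could prove for $w(G)$, for all nontrivial $w$, would already hold in every residually finite group with a nontrivial law. For instance, a law $w^2=1$ allows $w(G)$ to contain a free soluble group of any given derived length. The hypothesis of $(*)$ is hardly more restrictive.

\begin{corollary}\label{false}
Let $p$ be an odd prime and $\V$ a proper variety. There exist $w$ and $m$ with the following property. If $K\in\V$ is a finite $p'$-group and $G=K\wr A_m$, then every nilpotent subgroup of $G$ generated by $w$-values is an elementary abelian $p$-group, while the exponent of $w(G)$ is divisible by that of $K$. In particular, the conjecture of Detomi, Morigi and Shumyatsky is false.
\end{corollary}

The situation is quite different when several values may be multiplied. By the Focal Subgroup Theorem, Sylow subgroups of the derived group of a finite group are generated by commutators. For a multilinear commutator $w$, Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{afs} showed that Sylow subgroups of $w(G)$ are generated by powers of $w$-values. Theorem A rules this out for general words. The next theorem is a substitute that holds for all of them.
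\medskip

{Theorem B.} {\it For every word $w$ there is a number $k=k(w)$ with the following property. If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $P\cap w(G)'$ is generated by elements each of which is a product of at most $k$ $w$-values and inverses of $w$-values. If $G$ is $p$-soluble, then $P\cap w(G)'$ is generated by commutators $[x,a]$ with $x\in w(G)$ and $a$ a $w$-value, so two factors suffice.}
\medskip

Adjoining the powers of $w$-values that lie in $P$, one obtains generators for the whole of $P\cap w(G)$. For the exponent, two factors are enough in every finite group.
\medskip

{Theorem C.} {\it Let $v$ be an arbitrary word and $y$ a variable not occurring in $v$. Then $(*)$ holds for $w=[v,y]$. If the group $G$ in $(*)$ is soluble, the exponent of $w(G)$ divides $e^2$.}
\medskip

It follows that one can take $k(e)=e$ in the result of \cite{dms} mentioned above (Corollary \ref{ke}). We do not settle whether, for a multilinear commutator $w$, the law $w^e=1$ alone bounds the exponent of $w(G)$.

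The proof of Theorem A is elementary. It starts from words with prescribed values on the generating pairs of a simple group. These go back to P. Hall \cite{hall} and were exploited by Ab\'ert \cite{abert}, Kassabov and Nikolov \cite{kn}, and Lubotzky \cite{lub}. The new point is that the components in the base group can be controlled as well, although nothing is assumed about $K$ except a law. In their general form, Theorems B and C depend on the classification of finite simple groups, and Theorem C also depends on Zelmanov's theorem.

\section{Word values in wreath products}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Permutations act on the right. In this section $\Delta$ is a set of size $m\geq7$ and $Q=\Alt(\Delta)$. The first lemma is a version of Hall's argument, as used in \cite{abert,kn,lub}.

\begin{lemma}\label{hall}
There are words $u_a=u_a(x,y)$, one for each $a\in Q$, such that the following holds for all $g,h\in Q$.
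\begin{enumerate}
\item If $\langle g,h\rangle\neq Q$, then $u_a(g,h)=1$ for all $a\in Q$.
\item If $\langle g,h\rangle=Q$, then there is $\tau\in\Sym(\Delta)$ such that $u_a(g,h)^\tau=a$ for all $a\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the free group on $x,y$. Choose representatives $\varphi_1,\dots,\varphi_r$ for the orbits of $\operatorname{Aut}(Q)=\Sym(\Delta)$ on the epimorphisms $F\to Q$. Their kernels are distinct and $Q$ is non-abelian simple, so $\varphi=(\varphi_1,\dots,\varphi_r)$ maps $F$ onto $Q^r$.

Let $E$ be the intersection of the kernels of the non-surjective homomorphisms $F\to Q$. The group $F/E$ embeds in a direct product of proper subgroups of $Q$, so its composition factors have order less than $|Q|$. On the other hand, its quotient $Q^r/\varphi(E)$ is a direct power of $Q$. Hence $\varphi(E)=Q^r$. It remains to choose $u_a\in E$ with $\varphi(u_a)=(a,\dots,a)$.
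\end{proof}

We fix the words $u_a$ from now on. Given a group $K$, let $B=K^\Delta$ be the base group of $K\wr\Sym(\Delta)$. This wreath product acts faithfully on $K\times\Delta$: for $f\in B$ and $a\in\Sym(\Delta)$, the element $fa$ sends $(c,\delta)$ to $(cf(\delta),\delta a)$. For $Y\subseteq\Delta$ we identify $K\wr\Alt(Y)$ with the subgroup of all $fa$ such that $a\in\Alt(Y)$ and $f$ is trivial outside $Y$. This subgroup is normalized by $B$, and
\begin{equation}\label{split}
B\Alt(Y)=(K\wr\Alt(Y))\times K^{\Delta\setminus Y}.
\end{equation}

Call a pair $(g,h)$ of elements of $K\wr Q$ \emph{degenerate} if its image does not generate $Q$, and \emph{standard} if $u_a(g,h)\in Ba$ for all $a\in Q$. By Lemma \ref{hall}, every non-degenerate pair is conjugate to a standard one under $\Sym(\Delta)$.

The next lemma uses a law of $K$ to produce elements of small support.

\begin{lemma}\label{support}
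Let $\V$ be a variety and $Y$ a subset of $\Delta$ with $|Y|\geq5$ and $\Alt(Y)\notin\V$. For every $a\in\Alt(Y)$ there is a word $s(x,y)$ such that, for all $K\in\V$ and $g,h\in K\wr Q$, the following holds.
\begin{enumerate}
\item If $(g,h)$ is degenerate, then $s(g,h)=1$.
\item If $(g,h)$ is standard, then $s(g,h)$ belongs to $K\wr\Alt(Y)$ and its image in $Q$ is $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values taken in $\Alt(Y)$ by the laws of $\V$ form a nontrivial normal subgroup, which is therefore the whole of $\Alt(Y)$. Thus $a=v(b_1,\dots,b_l)$ for some law $v$ of $\V$ and some $b_1,\dots,b_l\in\Alt(Y)$. Put
$$s=v(u_{b_1},\dots,u_{b_l}).$$
If $(g,h)$ is degenerate, then all $u_{b_i}(g,h)$ lie in $B$, and $v$ is a law in $B$. If $(g,h)$ is standard, then all $u_{b_i}(g,h)$ lie in the direct product \eqref{split}, and $v$ is a law in its second factor. So $s(g,h)$ lies in the first factor. Its image in $Q$ is $v(b_1,\dots,b_l)=a$.
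\end{proof}

It is a classical fact that two permutations whose supports share exactly one point have a $3$-cycle as their commutator. We need a version for wreath products that deals with several commutators at once.

\begin{lemma}\label{pure}
Suppose that $0,1,\dots,j$ are points of $\Delta$ and that $Y_1,\dots,Y_j$ are subsets with $\{0,i\}\subseteq Y_i$ and $Y_i\cap Y_l=\{0\}$ for $i\neq l$. For each $i$, let $s_i$ be an element of $K\wr\Alt(Y_i)$ whose image in $Q$ sends $0$ to $i$, and let $\tau_i$ be the transposition $(0\ i)$. Then there is $f\in B$ such that
$$[s_i,s_l]^f=[\tau_i,\tau_l]\qquad\text{for all } i\neq l.$$
\end{lemma}
\begin{proof}
There are $c_i\in K$ such that $s_i$ sends $(c,0)$ to $(cc_i,i)$ for all $c\in K$. Define $f\in B$ by $f(i)=c_i^{-1}$ for $1\leq i\leq j$, and $f(\delta)=1$ at all other points. Replacing each $s_i$ by $s_i^f$, we may assume that $s_i$ sends $(c,0)$ to $(c,i)$.

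Let $i\neq l$. The permutations $s_l$ and $\tau_l$ of $K\times\Delta$ now agree on $K\times Y_i$. Indeed, both send $(c,0)$ to $(c,l)$ and fix the remaining points of that set. A conjugate of a permutation depends only on the restriction of the conjugating element to the support of the permutation. Since $s_i$ is supported on $K\times Y_i$, we obtain $s_i^{s_l}=s_i^{\tau_l}$. Likewise, $\tau_l$ is supported on $K\times Y_l$, where $s_i$ agrees with $\tau_i$, and so $\tau_l^{s_i}=\tau_l^{\tau_i}$. Therefore
$$[s_i,s_l]=s_i^{-1}s_i^{\tau_l}=(\tau_l^{-1})^{s_i}\tau_l=(\tau_l^{-1})^{\tau_i}\tau_l=[\tau_i,\tau_l].$$
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
We may assume that $\sigma$ permutes $\{0,1,\dots,j\}$, where $j\geq2$. A nontrivial law of $\V$ fails in some finite group, because free groups are residually finite. Every finite group embeds in an alternating group, so we can choose $d\geq5$ with $A_d\notin\V$.

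Let $\Delta$ be a union of sets $Y_1,\dots,Y_j$ of size $d$ such that $\{0,i\}\subseteq Y_i$ and $Y_i\cap Y_l=\{0\}$ for $i\neq l$. Its size is $m=1+j(d-1)\geq9$. For each $i$ choose an element of $\Alt(Y_i)$ sending $0$ to $i$, and let $s_i(x,y)$ be the word provided for it by Lemma \ref{support}.

The commutator $[\tau_i,\tau_l]$ is a $3$-cycle on $\{0,i,l\}$, and these $3$-cycles generate the alternating group on $\{0,\dots,j\}$. Hence we can write
$$\sigma=[\tau_{i_1},\tau_{l_1}]\cdots[\tau_{i_t},\tau_{l_t}].$$
Define
$$w=[s_{i_1},s_{l_1}]\cdots[s_{i_t},s_{l_t}].$$
Neither $m$ nor $w$ depends on $K$.

Let $K\in\V$ and $g,h\in G=K\wr A_m$. If $(g,h)$ is degenerate, then $w(g,h)=1$. If $(g,h)$ is standard, Lemmas \ref{support} and \ref{pure} show that $w(g,h)^f=\sigma$ for some $f\in B$. Thus, for every non-degenerate pair, $w(g,h)$ is conjugate to $\sigma$ in $K\wr\Sym(\Delta)$. Since $\sigma$ fixes at least two points, it commutes with a transposition, and so $w(g,h)$ is conjugate to $\sigma$ in $G$. Non-degenerate pairs exist and the set of $w$-values is closed under conjugation. This proves the first assertion.

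It follows that $w(G)$ is the normal closure of $A_m$ in $G$, so $w(G)\leq G'$. The $m$ coordinate copies of $K$ commute with one another and have the same image in $G/w(G)$. Hence this quotient is abelian and $w(G)=G'$.
\end{proof}

Observe that $w(G)$ contains $(K')^m$ and all elements $(c,c^{-1},1,\dots,1)$ with $c\in K$. As a small example, take $\V$ to be the variety of abelian groups and $\sigma$ a $3$-cycle. We obtain a word $w$ such that $\mathbb Z\wr A_9$ satisfies $w^3=1$ and the verbal subgroup contains $\mathbb Z^8$.

\begin{proof}[Proof of Corollary \ref{embed}]
If $w$ is nontrivial, then so is $w^n$, and the necessity is clear. Conversely, suppose that $H$ satisfies a nontrivial law $v(x_1,\dots,x_l)$. Let $\V$ be the proper variety defined by $v([x_1,y_1],\dots,[x_l,y_l])$. Apply Theorem A to $\V$ and an even permutation $\sigma$ of order $n$. It suffices to embed $H$ in $K'$ for a suitable $K\in\V$.

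We use a standard device from \cite{nn}. Let $\langle t\rangle$ be cyclic of order $|H|$ if $H$ is finite, and infinite cyclic otherwise. Let $K$ be the unrestricted wreath product of $H$ by $\langle t\rangle$, where $f^t(t^i)=f(t^{i+1})$. Then $K\in\V$. If $f(t^i)=h^i$ for all $i$, then $[f,t]$ is the constant function with value $h$. Thus $H$ embeds in $K$ as a subgroup consisting of commutators. If $H$ is finite, so is $K\wr A_m$.

If $H$ is residually finite, apply this construction to each finite quotient of $H$ and let $K$ be the Cartesian product of the resulting groups. Every element of $H$ is again a commutator in $K$, and $K\wr A_m$ is residually finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
Apply Theorem A with $\sigma$ a $p$-cycle. A nilpotent subgroup generated by $w$-values is a $p$-group. It meets the base group trivially, so it is isomorphic to a $p$-subgroup of $A_m$ generated by $p$-cycles. Two $p$-cycles in such a subgroup have equal or disjoint supports, since otherwise they would generate a group with an orbit of length strictly between $p$ and $2p$. In either case they commute. Hence the subgroup is elementary abelian.

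The claim about the exponent follows from the observation above. Letting $K$ range over the cyclic $p'$-groups, we see that $(*)$ fails for a single word $w$ with $e=p$.
\end{proof}

\section{Sylow subgroups and abelian chief factors}

In the rest of the paper all groups are finite, and $P$ denotes a Sylow $p$-subgroup of $G$. A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound depending only on $a,b,\dots$.

Let $v$ be a word and $R$ a subgroup of $G$. We put
$$R_v=[R,v(N_G(R))].$$
This subgroup of $R$ is generated by the commutators $[x,a]$, where $x\in R$ and $a$ is a $v$-value in $N_G(R)$. Indeed, these commutators generate a normal subgroup of $N_G(R)$ modulo which every $v$-value of $N_G(R)$ centralizes $R$.

The following lemma is where it matters that we deal with word values rather than with an arbitrary normal subset.

\begin{lemma}\label{frattini}
Let $N\leq M$ be normal subgroups of $G$ such that $M/N$ is a $p$-group, and let $R=P\cap M$. Then $[M,v(G)]\leq R_vN$.
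\end{lemma}
\begin{proof}
We have $M=RN$. Put $H=N_G(R)$. The Frattini argument gives $G=HM=HN$, whence $v(G)N=v(H)N$. Therefore $[M,v(G)]\leq[R,v(H)]N$.
\end{proof}

We will use Gasch\"utz's theorem \cite[I.17.4]{hup}: an abelian normal $p$-subgroup that has a complement in a Sylow $p$-subgroup has a complement in the whole group.

\begin{proposition}\label{cover}
Let $v$ be a word, $V=v(G)$, and let $L\leq K$ be normal subgroups of $G$ contained in $V$. Suppose that $D$ is a subgroup of $P$ such that
\begin{enumerate}
\item $R_v\leq D$ for every subgroup $R$ of $P\cap K$;
\item $P\cap M\leq(D\cap M)N$ for every non-abelian chief factor $M/N$ of $G$ with $L\leq N<M\leq K$.
\end{enumerate}
Then $P\cap[K,V]\leq DL$.
\end{proposition}
\begin{proof}
Let $K_0/L=O^p(K/L)$, so that $K_0$ is normal in $G$ and $K_0/L$ has no nontrivial $p$-quotient. Put $P_0=P\cap K_0$ and $D_0=D\cap K_0$. By Lemma \ref{frattini} we have $[K,V]\leq DK_0$, and so $P\cap[K,V]\leq DP_0$. It is therefore enough to show that $P_0\leq D_0L$.

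Choose a series $K_0=N_0>N_1>\dots>N_t=L$ whose factors are chief factors of $G$. We prove by induction that $P_0\leq D_0N_i$, the case $i=0$ being trivial. Assume this for some $i<t$. Then $P_0=D_0(P\cap N_i)$, and we need to show that
\begin{equation}\label{step}
P\cap N_i\leq D_0N_{i+1}.
\end{equation}
This is obvious if $N_i/N_{i+1}$ is a $p'$-group, and it follows from condition (2) if $N_i/N_{i+1}$ is non-abelian. So let $N_i/N_{i+1}$ be a $p$-group. If it is not centralized by $V$, then $N_i=[N_i,V]N_{i+1}$, and \eqref{step} follows from Lemma \ref{frattini} and condition (1).

Suppose finally that $V$ centralizes $N_i/N_{i+1}$, and use bars for images modulo $N_{i+1}$. The subgroup $Z=\overline{N_i}$ is central in $\overline{K_0}$, and $\overline{P_0}=\overline{D_0}Z$. Let $Z_1=Z\cap\overline{D_0}$. Then $\overline{D_0}/Z_1$ is a complement to $Z/Z_1$ in the Sylow subgroup $\overline{P_0}/Z_1$ of $\overline{K_0}/Z_1$. By Gasch\"utz's theorem, $Z/Z_1$ has a complement in $\overline{K_0}/Z_1$. Being central, it is a direct factor, and hence a $p$-quotient of $K_0/L$. It follows that $Z=Z_1$, which is \eqref{step}.
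\end{proof}

Note that condition (2) holds automatically when $K/L$ is $p$-soluble.

\section{Non-abelian chief factors and the proof of Theorem B}

Let $w$ be a nontrivial word. We write $X$ for the set of $w$-values in $G$ together with their inverses, and $X^j$ for the set of products of at most $j$ elements of $X$. The set $X^j$ is closed under conjugation and inversion. If $a\in X^j$, then $[g,a]$ and $[a,g]$ lie in $X^{2j}$ for every $g\in G$.

We require three results that depend on the classification.
\begin{itemize}
\item There is a number $b=b(w)\geq1$ such that in any non-abelian simple group of order greater than $b$ each element is a product of three $w$-values (Shalev \cite{shal}).
\item Every finite simple group can be generated by two elements (see \cite{ag}).
\item There is an absolute constant $c$ such that, in any finite group $T=\langle h_1,h_2\rangle$, each element of $T'$ is a product of at most $c$ commutators $[t,h]$ with $t\in T$ and $h\in\{h_1^{\pm1},h_2^{\pm1}\}$ (a special case of Nikolov and Segal \cite[Theorem 1.6]{ns}).
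\end{itemize}

\begin{lemma}\label{simple}
Let $M$ be a non-abelian minimal normal subgroup of $G$ contained in $w(G)$, and let $S$ be a simple direct factor of $M$. Then $S\subseteq X^{4b}$.
\end{lemma}
\begin{proof}
By Shalev's theorem we may assume that $|S|\leq b$. Since $S\leq w(G)$ and $S$ is non-abelian, some $w$-value $a$ does not centralize $S$. If $a$ normalizes $S$, then $[s,a]$ is a nontrivial element of $S\cap X^2$ for some $s\in S$. Otherwise $S^a$ is a different factor of $M$. Choosing non-commuting $s,t\in S$, we find that
$$[[s,a],t]=[s^{-1}s^a,t]=[s^{-1},t]$$
is a nontrivial element of $S\cap X^4$. In both cases $X^4$ contains a nontrivial conjugacy class of $S$. This class generates $S$, so every element of $S$ is a product of at most $|S|$ of its members.
\end{proof}

\begin{lemma}\label{lift}
Put $k=8bc$, and let $D$ be the subgroup generated by $P\cap w(G)'\cap X^k$. If $M/N$ is a non-abelian chief factor of $G$ with $M\leq w(G)$, then $P\cap M\leq(D\cap M)N$.
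\end{lemma}
\begin{proof}
Let $S$ be a simple direct factor of $M/N$. Every $w$-value of $G/N$ is the image of a $w$-value of $G$. Hence Lemma \ref{simple} provides $h_1,h_2\in M\cap X^{4b}$ whose images generate $S$. Put $T=\langle h_1,h_2\rangle$. By the theorem of Nikolov and Segal, $T'\subseteq w(G)'\cap X^k$.

The group $T'$ maps onto $S$, so a Sylow $p$-subgroup $R$ of $T'$ maps onto a Sylow $p$-subgroup of $S$. Choose $g\in M$ such that $R^g\leq P\cap M$. Then $R^g\leq D\cap M$. Since $M/N$ normalizes $S$, the image of $R^g$ is again a Sylow $p$-subgroup of $S$. It is therefore the intersection of $S$ with the image of $P\cap M$. That image is the direct product of its intersections with the simple factors of $M/N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $w$ is nontrivial. Put $W=w(G)$ and let $k$ and $D$ be as in Lemma \ref{lift}. If $R\leq P\cap W$, then $R_w$ is generated by commutators $[x,a]$ with $x\in W$ and $a$ a $w$-value. These lie in $P\cap W'\cap X^2$, so $R_w\leq D$. Proposition \ref{cover}, with $v=w$, $K=W$ and $L=1$, now shows that $P\cap W'=D$.

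If $G$ is $p$-soluble, let $D$ instead be the subgroup generated by all such commutators $[x,a]$ that lie in $P$, and apply the proposition in the same way.
\end{proof}

The number $k$ has to depend on $w$. Indeed, if $a$ is a $3$-cycle, the values of the word $u_a$ in $A_m$ are $3$-cycles or trivial. For $3k<p\leq m$, no element of order $p$ is a product of $k$ of them.

\begin{corollary}\label{whole}
The subgroup $P\cap w(G)$ is generated by $P\cap w(G)'$ together with the powers of $w$-values that lie in $P$.
\end{corollary}
\begin{proof}
Put $W=w(G)$. The Sylow $p$-subgroup of $W/W'$ is generated by the images of the $p$-parts of $w$-values. Each of these $p$-parts is conjugate in $W$ to an element of $P\cap W$. This element is again a power of a $w$-value and has the same image in $W/W'$.
\end{proof}

\section{Proof of Theorem C}

We will use the following known results.
\begin{itemize}
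\item If a finite group satisfies a nontrivial law of length $\ell$, then it has a normal series in which each factor is soluble or a direct product of non-abelian simple groups, with fewer than $\ell$ factors of the second kind (Fumagalli, Leinen and Puglisi \cite[Theorem A]{flp}).
\item Only finitely many non-abelian finite simple groups satisfy a given nontrivial law (Jones \cite{jones}).
\item For a finite group $H$, the exponent of $H'$ is bounded in terms of that of $H/Z(H)$ (Mann \cite{mann}).
\end{itemize}
Mann's theorem is applied below in the same way as in \cite{s12,dms}.

\begin{proposition}\label{exponent}
Let $G$ satisfy a nontrivial law $u$, and let $v$ be a word. Suppose that, for every Sylow subgroup $P$ of $G$, the subgroup $\langle R_v\mid R\leq P\rangle$ has exponent dividing $e$. Let $W$ be a normal subgroup of $G$ that is contained in $v(G)$ and is generated by elements of order dividing $e$. Then the exponent of $W$ is $\{e,u\}$-bounded.
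\end{proposition}
\begin{proof}
Put $V=v(G)$. Intersect the series given by \cite{flp} with $W$ and merge adjacent soluble factors. We obtain a series
$$W=K_0\geq K_1\geq\dots\geq K_t=1$$
of normal subgroups of $G$ in which $t$ is $u$-bounded and each factor is soluble or a direct product of non-abelian simple groups. It suffices to show that if $W/K_i$ has $\{e,u\}$-bounded exponent, then so does $W/K_{i+1}$. For a factor of the second kind this follows from Jones' theorem.

Suppose that $K_i/K_{i+1}$ is soluble, and put $M=[K_i,V]K_{i+1}$. Apply Proposition \ref{cover} with $D=\langle R_v\mid R\leq P\rangle$, for each prime in turn. It shows that every Sylow subgroup of $M/K_{i+1}$ has exponent dividing $e$. So the exponent of $M/K_{i+1}$ divides $e$.

Since $W\leq V$, the factor $K_i/M$ is central in $W/M$. By Mann's theorem, $(W/M)'$ has $\{e,u\}$-bounded exponent. The exponent of $W/W'$ divides $e$. Therefore $W/M$, and with it $W/K_{i+1}$, has $\{e,u\}$-bounded exponent.
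\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $v$ is nontrivial. Let $G$ satisfy the hypothesis of $(*)$ for $w=[v,y]$, and put $V=v(G)$ and $W=w(G)=[V,G]$. Every $w$-value has order dividing $e$, so $w^e$ is a nontrivial law in $G$.

If $R\leq P$, then $R_v$ is generated by commutators $[a,x]$ with $a$ a $v$-value, and these are $w$-values. Thus $\langle R_v\mid R\leq P\rangle$ is a nilpotent subgroup generated by $w$-values, and its exponent divides $e$. Proposition \ref{exponent} shows that $W$ has $\{e,w\}$-bounded exponent.

If $G$ is soluble, Proposition \ref{cover} with $K=V$ and $L=1$ shows that the exponent of $V'$ divides $e$. The group $W/V'$ is abelian and generated by $w$-values. Hence the exponent of $W$ divides $e^2$.
\end{proof}

\begin{corollary}\label{ke}
Let $w$ be any word. Suppose that every nilpotent subgroup of a finite group $G$ generated by products of $e$ $w$-values has exponent dividing $e$. Then the exponent of $w(G)$ is $\{e,w\}$-bounded. If $G$ is soluble, it divides $e$.
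\end{corollary}
\begin{proof}
As $1$ is a $w$-value, every $w$-value $a$ satisfies $a^e=1$. Thus all powers of $a$, and all commutators $[a,g]=a^{e-1}a^g$ and $[g,a]=(a^g)^{e-1}a$, are products of $e$ $w$-values. By Theorem C, applied to $[w,y]$, the exponent of $[w(G),G]$ is $\{e,w\}$-bounded. The group $w(G)/[w(G),G]$ is abelian of exponent dividing $e$, and the first claim follows.

If $G$ is soluble, Theorem B and Corollary \ref{whole} show that every Sylow subgroup of $w(G)$ is generated by products of $e$ $w$-values. This proves the second claim.
\end{proof}

Proposition \ref{exponent} also contains the theorem of \cite{s12}. Indeed, let $w$ be a multilinear commutator. By \cite[Lemma 2.8]{s12}, a normal subgroup without nontrivial $w$-values centralizes the verbal subgroup. Apply this to the quotient of $N_G(R)$ by the subgroup generated by its $w$-values lying in $R$. It shows that $R_w$ is contained in that subgroup, so the proposition applies with $v=w$ and $u=w^e$. Theorem A explains why this step cannot be carried out for an arbitrary word: there $R$ may be any $p$-subgroup of the base group, and the base group contains no nontrivial $w$-value.

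\end{document}
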